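# A short proof of the Futer–Kalfagianni–Purcell volume bound for Dehn filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fill a hyperbolic cusp by an explicit metric that has the same volume form as the cusp and whose curvatures depend linearly on one function. Rounding the corner of a piecewise linear function then gives the curvature bound behind the Futer–Kalfagianni–Purcell theorem, with no differential equations. We also give a short proof of the required volume comparison, so that no filling theorem or volume rigidity theorem is used as a black box.

## 1. Introduction

**Theorem** (Futer–Kalfagianni–Purcell [FKP, Theorem 1.1]). *Let $M$ be a complete finite-volume hyperbolic 3-manifold. Let $C_1,\dots,C_k$ be disjoint horoball neighborhoods of some of its cusps, and let $s_i$ be a slope on the torus $\partial C_i$. Suppose the shortest of these slopes has length $\ell_{\min}>2\pi$. If $N=M(s_1,\dots,s_k)$ satisfies geometrization, then $N$ is hyperbolic and*

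$$\operatorname{vol}(N)\ \ge\ \Bigl(1-\bigl(2\pi/\ell_{\min}\bigr)^2\Bigr)^{3/2}\operatorname{vol}(M).$$

The geometrization hypothesis is now known to hold, by the work of Thurston and Perelman.

### Previous work

The strategy of [FKP], which we keep, has two steps.

The first step puts a negatively curved metric on $N$, with control of curvature and volume. It refines the Gromov–Thurston $2\pi$ theorem [BH] and an estimate of Cooper and Lackenby [CL]. This is where the work in [FKP] lies (§2.1, §5 and the Appendix). The metric is defined by a two-parameter family of differential equations. A shooting argument makes the cone angle $2\pi$, and the volume is estimated in a singular limit. This requires differential inequalities, monotonicity in both parameters, and two Arzelà–Ascoli arguments.

The second step compares this metric with the hyperbolic one. It quotes Boland, Connell and Souto [BCS], who extended an inequality of Besson, Courtois and Gallot [BCG1, BCG2] from closed manifolds to manifolds of finite volume.

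I know of no simpler proof in the literature. Purcell's book [P, Chapter 13] follows the same route, and [FP] reuses the same construction. The estimates of Neumann–Zagier [NZ] are asymptotic, and those of Hodgson–Kerckhoff [HK] assume a large normalized slope length. Viaggi's recent quantitative $2\pi$ theorem [V] bounds the filled volume from above.

### What is new

The theorem is unchanged. The proof is simplified in two ways.

1. **The first step becomes one formula** (§2). Smoothness at the core is a boundary value that we prescribe, and volume is preserved exactly. This replaces all the analysis listed above. For a reader willing to quote [BCS], as [FKP] does, §2 and the first paragraph of §4 give the theorem after rescaling.

2. **The noncompact theory of [BCS] is not needed.** The same formula closes the unfilled cusps without changing the volume (§4). So only the closed three-dimensional case of the Besson–Courtois–Gallot inequality is required. That inequality is not new, but we prove it in full in §3.

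We write $K$ for sectional curvature. We use textbook Riemannian geometry: the curvature of a warped product, the Cartan–Hadamard theorem, Hessian comparison and Bishop's volume bound. For the hyperbolicity assertion we use the same standard fact as [FKP].

> **(G)** If a 3-manifold satisfies geometrization and has a complete finite-volume metric with curvature between two negative constants, then it has a complete finite-volume hyperbolic metric.

The reason is that the universal cover is $\mathbb R^3$, every $\mathbb Z^2$ in the fundamental group is peripheral, and the group is infinite with no nontrivial abelian normal subgroup [BGS]. This excludes essential spheres, essential tori, and the other seven geometries [Sc].

## 2. Filling a cusp without changing its volume

Let $C$ be a horoball neighborhood of a torus cusp, with a slope of length $\ell$ on $\partial C$. Put $c=2\pi/\ell$. Using the reciprocal $\rho$ of the height in the upper half-space model, write

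$$C=(0,1]\times\mathbb R^2/\Lambda,\qquad g_{\rm cusp}=\frac{d\rho^2}{\rho^2}+\rho^2dx^2+\rho^2dy^2 .$$

Choose the axes so that $\Lambda$ has a basis $(\ell,0),(x_0,y_0)$ whose first vector is the slope.

Regard $\rho$ and $\theta=cx$ as polar coordinates on the closed unit disc $D$. Then $C$ is the complement of the core in the solid torus

$$W=(D\times\mathbb R)\,\big/\,(z,y)\sim(e^{icx_0}z,\;y+y_0),$$

whose meridian is the given slope. Thus Dehn filling consists of adding the circle $\rho=0$.

**Lemma 1.** *Let $\varphi:[0,1]\to(0,\infty)$ be smooth, with $\varphi(0)=c^2$ and $\varphi(u)=u$ near $u=1$. Then*

$$g_\varphi=\frac{d\rho^2}{\varphi(\rho^2)}+\rho^2dx^2+\varphi(\rho^2)\,dy^2 \tag{1}$$

*is a smooth metric on $W$ that agrees with $g_{\rm cusp}$ near $\partial W$, and $\operatorname{vol}(W,g_\varphi)=\operatorname{vol}(C)$. At a point with $\rho^2=u$, every sectional curvature lies between*

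$$-\varphi'(u)\qquad\text{and}\qquad-\varphi'(u)-2u\varphi''(u).$$

*Proof.* Agreement near $\partial W$ is clear. Both metrics have volume form $\rho\,d\rho\,dx\,dy$, so their volumes are equal.

Since $\varphi(0)=c^2$, we can write $1/\varphi(u)=c^{-2}+u\,\psi(u)$ with $\psi$ smooth. Then

$$g_\varphi=c^{-2}(d\rho^2+\rho^2d\theta^2)+\psi(\rho^2)(\rho\,d\rho)^2+\varphi(\rho^2)\,dy^2 .$$

The first term is a Euclidean metric on $D$. The function $\rho^2$ and the form $\rho\,d\rho$ are smooth on $D$ and vanish at the center. So $g_\varphi$ is smooth and positive definite along the core.

Away from the core, put $dr=d\rho/\sqrt{\varphi}$. The metric becomes $dr^2+f_1^2dx^2+f_2^2dy^2$, with $f_1=\rho$ and $f_2=\sqrt\varphi$. The sectional curvatures of such a warped product are convex combinations of

$$-\frac{\ddot f_1}{f_1},\qquad-\frac{\dot f_1\dot f_2}{f_1f_2},\qquad-\frac{\ddot f_2}{f_2},$$

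where a dot denotes $d/dr=\sqrt\varphi\,d/d\rho$ (see, for example, [BH]). Here

$$\dot f_1=f_2,\qquad \ddot f_1=\dot f_2=\varphi' f_1,\qquad \ddot f_2=(\varphi'+2u\varphi'')f_2 .$$

So the three quantities are $-\varphi'$, $-\varphi'$ and $-\varphi'-2u\varphi''$. The bounds extend to the core by continuity. ∎

**Corollary 2.** *The function $\varphi$ in Lemma 1 can be chosen to give either of the following on $W$.*

*(a) $K\le -t$, for any given $t$ with $0<t<1-c^2$.*

*(b) $|K+1|\le\varepsilon$, for any given $\varepsilon>0$, provided $\ell\ge L(\varepsilon)$. The constant $L(\varepsilon)$ depends only on $\varepsilon$.*

*Proof.* (a) The function

$$u\longmapsto\max\{\,c^2+tu,\ u\,\}$$

on $\mathbb R$ is convex, with slopes $t$ and $1$. Its only corner is at $c^2/(1-t)\in(0,1)$. Let $\varphi$ be its convolution with a smooth even probability density of small support. Such a convolution fixes affine functions, so $\varphi(u)=c^2+tu$ near $0$ and $\varphi(u)=u$ near $1$. Moreover $\varphi'\ge t$ and $\varphi''\ge0$. In particular $\varphi>0$ on $[0,1]$, and Lemma 1 gives $K\le-t$.

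(b) Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ near $1$. Take $\varphi(u)=u+c^2\chi(u)$. Then $|K+1|\le c^2\max(|\chi'|+2|\chi''|)$, which tends to $0$ as $\ell\to\infty$. ∎

The metric is unchanged near $\partial C$, so the construction also applies to maximal cusp neighborhoods, whose boundaries have tangencies.

## 3. Comparing volumes on a closed 3-manifold

**Proposition 3** (Besson–Courtois–Gallot). *Let $g,h$ be Riemannian metrics on a closed connected 3-manifold $N$, with $-a\le K_g\le0$ and $K_h\le-b$, where $a,b>0$. Then*

$$a^{3/2}\operatorname{vol}(N,g)\ \ge\ b^{3/2}\operatorname{vol}(N,h).$$

We use their barycenter method. Summing $\log\cosh$ of the distance over an orbit, as Song does in [So, §2], avoids boundary measures and regularity questions.

*Proof.* Replacing $g,h$ by $ag,bh$, we may assume $a=b=1$. Fix $\sigma>2$. We construct a surjective $C^1$ map $(N,g)\to(N,h)$ whose Jacobian is at most $(\sigma/2)^3$ in absolute value. Integrating and letting $\sigma\to2$ then proves the proposition.

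*The map.* Let $X$ be the universal cover of $N$, and let $O\subset X$ be an orbit of $\pi_1N$. For $p\in O$, put

$$A_p=\log\cosh d_g(\cdot,p),\qquad B_p=\log\cosh d_h(\cdot,p).$$

These are smooth functions of the squared distances, so they are smooth by Cartan–Hadamard. We measure derivatives of $A_p$ with $g$ and those of $B_p$ with $h$. Then $|dA_p|<1$ and $|dB_p|<1$. Their Hessians are uniformly bounded, by Hessian comparison, since both metrics have bounded nonpositive curvature.

For $r=d_h(\cdot,p)$, the bound $K_h\le-1$ gives $\nabla^2r\ge\coth r\,(h-dr^2)$. Hence

$$\nabla^2B_p=(1-\tanh^2r)\,dr^2+\tanh r\;\nabla^2r\ \ge\ h-dB_p\otimes dB_p\ >\ 0. \tag{2}$$

The inequalities hold at $p$ as well, by continuity. Define

$$E(x,y)=\sum_{p\in O}e^{-\sigma A_p(x)}B_p(y),\qquad x,y\in X.$$

By Bishop's bound, a $g$-ball of radius $R$ contains at most a constant times $e^{2R}$ points of $O$. Also $e^{-\sigma A_p(x)}\le2^\sigma e^{-\sigma d_g(x,p)}$, and $B_p(y)\le\text{const}\cdot d_g(y,p)$ because $N$ is compact. Since $\sigma>2$, the series converges locally uniformly together with its first two derivatives.

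The function $E(x,\cdot)$ is nonnegative and proper, and its Hessian is positive definite by (2). So it has a unique critical point $F(x)$, characterized by

$$\sum_p e^{-\sigma A_p(x)}\,dB_p\big|_{F(x)}=0. \tag{3}$$

The map $F$ is $C^1$ by the implicit function theorem, and it is $\pi_1N$-equivariant by uniqueness. The $h$-geodesics from $x$ to $F(x)$ give an equivariant homotopy from the identity to $F$. Thus $F$ descends to a map $N\to N$ of degree one mod 2, which is therefore surjective.

*The Jacobian.* Fix $x$. By the singular value decomposition, there are a $g$-orthonormal basis $e_i$ at $x$ and an $h$-orthonormal basis $v_i$ at $F(x)$ such that $dF(e_i)=\lambda_iv_i$, with $\lambda_i\ge0$. Let $w_p$ be the weights $e^{-\sigma A_p(x)}$, normalized to have sum $1$, and put

$$\alpha_i=\sum_pw_p\,dA_p(e_i)^2,\qquad\beta_i=\sum_pw_p\,dB_p(v_i)^2 .$$

Then $\sum_i\alpha_i<1$ and $\sum_i\beta_i<1$. Differentiate (3) along $e_i$ and evaluate on $v_i$:

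$$\lambda_i\sum_pw_p\nabla^2B_p(v_i,v_i)=\sigma\sum_pw_p\,dA_p(e_i)\,dB_p(v_i).$$

Applying (2) on the left and Cauchy–Schwarz on the right gives

$$\lambda_i\le\sigma\,\frac{\sqrt{\alpha_i\beta_i}}{1-\beta_i}. \tag{4}$$

The right side of (4) is nondecreasing in $\beta_i$. So, after adding the same constant to all three $\beta_i$, we may assume that they are positive and have sum $1$.

Let $q=\sqrt{\beta_1\beta_2\beta_3}$ and $S=\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1$. By the AM–GM inequality, $q$ and $\sqrt{\alpha_1\alpha_2\alpha_3}$ are both at most $1/\sqrt{27}$. Also $S^2\ge3\beta_1\beta_2\beta_3(\beta_1+\beta_2+\beta_3)=3q^2$. Therefore

$$\prod_i(1-\beta_i)=S-q^2\ \ge\ \sqrt3\,q-\frac{q}{\sqrt{27}}=\frac{8q}{\sqrt{27}}.$$

Multiplying the three inequalities (4) now gives

$$\lambda_1\lambda_2\lambda_3\ \le\ \sigma^3\cdot\frac{q}{\sqrt{27}}\cdot\frac{\sqrt{27}}{8q}=\Bigl(\frac\sigma2\Bigr)^3 .\qquad∎$$

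## 4. Proof of the theorem

Fix $t$ with $0<t<1-(2\pi/\ell_{\min})^2$, and fill each $C_i$ using Corollary 2(a). This gives a complete metric $h$ on $N$, hyperbolic outside a compact set, with

$$K_h\le-t,\qquad\operatorname{vol}(N,h)=\operatorname{vol}(M).$$

By (G), $N$ has a complete finite-volume hyperbolic metric $g$. Since $t$ can be taken arbitrarily close to $1-(2\pi/\ell_{\min})^2$, it suffices to prove

$$\operatorname{vol}(N,g)\ \ge\ t^{3/2}\operatorname{vol}(N,h). \tag{5}$$

If $N$ is closed, (5) is Proposition 3.

Suppose that $N$ has cusps. We reduce to the closed case by long Dehn fillings, a device also used in [AST, V]. If $N$ is nonorientable, pass to the orientation cover, which doubles both sides of (5). Every end is now a hyperbolic torus cusp for both $g$ and $h$. Fix disjoint horoball neighborhoods of the ends for each metric, and let $0<\varepsilon<1-t$.

A flat torus has only finitely many slopes of length less than $L(\varepsilon)$. So on each end we can choose one slope that has length at least $L(\varepsilon)$ for both metrics. Let $N'$ be the closed manifold obtained by filling these slopes. Its diffeomorphism type depends only on $N$ and the slopes.

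Apply Corollary 2(b) to the cusps of $g$, and separately to the cusps of $h$. We obtain two metrics $g',h'$ on $N'$ with

$$-1-\varepsilon\le K_{g'}<0,\qquad \operatorname{vol}(N',g')=\operatorname{vol}(N,g),$$

$$K_{h'}\le-t,\qquad \operatorname{vol}(N',h')=\operatorname{vol}(N,h).$$

Proposition 3 gives $(1+\varepsilon)^{3/2}\operatorname{vol}(N,g)\ge t^{3/2}\operatorname{vol}(N,h)$. Letting $\varepsilon\to0$ proves (5), and the theorem follows. ∎

## 5. Why the analysis disappears

This section is not needed for the proof.

In [FKP], the warping functions are defined by $\ddot f_1=\kappa f_1$ and $\dot f_2/f_2=\kappa f_1/\dot f_1$, for a prescribed function $\kappa(r)$. Together these equations say that $\dot f_2/f_2=\ddot f_1/\dot f_1$, so $f_2$ is a constant multiple of $\dot f_1$. The metrics of [FKP] therefore already have the form (1), with $\kappa=\varphi'$.

When $\kappa$ is prescribed as a function of the distance $r$, the position of the core and its cone angle depend implicitly on $\kappa$. When it is prescribed as a function of the volume coordinate $u=\rho^2$, the core is always at $u=0$. The cone angle condition is then the linear equation

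$$\int_0^1\kappa\,du=1-(2\pi/\ell)^2 .$$

This also explains the constant in the theorem: it is the mean value of $\kappa$ over the solid torus.

The form (1) is familiar from the static metrics of general relativity. A related form, $V^{-1}d\rho^2+V\,d\theta^2+\rho^2g_{\rm flat}$, is used for Einstein Dehn fillings by Anderson [An] and Bamler [Ba]. There the circle with coefficient $V$ collapses, whereas here the circle with coefficient $\rho^2$ does.
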